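\documentclass[11pt,centertags]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\hyp}{\mathbf{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ad}{ad}

\title{A short proof of the Degree Theorem in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

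The volumes and curvatures of two closed manifolds can limit the degree
of every map between them. Gromov \cite{Gr} proved this for negatively
curved targets, and Connell and Farb \cite{CF1,CF2} for locally
symmetric ones. In this paper we give a short proof of the theorem of
Connell and Farb.

The difficulty of the theorem lies in comparing the eigenvalues of two
quadratic forms. Our main observation is that the second form, when
written in terms of Lie brackets, is a linear function of the first.
The comparison then takes a few lines.

Manifolds will be connected and oriented. We write $h(N)$ for the volume
entropy of $N$, the exponential growth rate of the volumes of balls in
its universal cover.

\begin{theorem}[The Degree Theorem]
\label{theorem:degree}
Let $M$ be a closed, nonpositively curved, locally symmetric
$n$-manifold whose universal cover has no factor homothetic to $\R^k$,
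$\hyp^2$ or $\SL_3(\R)/\SO_3(\R)$. Choose $\lambda>0$ with
$\Ric_M\leq-\lambda$. Then every continuous map $f:N\to M$ from a
closed Riemannian $n$-manifold satisfies
\begin{equation}
\label{eq:entropy}
|\deg f|\,\Vol(M)\leq C_n\,\lambda^{-n/2}\,h(N)^n\,\Vol(N),
\end{equation}
where $C_n$ depends only on $n$. In particular, if $\Ric_N\geq-\kappa$
with $\kappa>0$, then
\begin{equation}
\label{eq:ricci}
|\deg f|\leq C_n\left(\frac{(n-1)\kappa}{\lambda}\right)^{n/2}
\frac{\Vol(N)}{\Vol(M)}.
\end{equation}
\end{theorem}

\noindent
{\bf Remarks. }
\begin{enumerate}
\item The best $\lambda$ is the smallest absolute value of a Ricci
  curvature of $M$. This is how the ``smallest Ricci curvature'' of $M$
  in \cite{CF1} must be read when $M$ is reducible: dilating one factor
  of a product makes the volume arbitrarily large, while the most
  negative Ricci curvature is eventually constant.

\item As in \cite{CF1}, we prove more: $f$ is homotopic to a $C^1$ map
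  with a pointwise bound on its Jacobian (Theorem
  \ref{theorem:jacobian}).

\item The same proof applies to proper, coarsely Lipschitz maps between
  manifolds of finite volume; see \S\ref{sec:noncompact}.
\end{enumerate}

\noindent
{\bf Earlier proofs. } The argument of \cite{CF1} uses the barycenter
method of Besson-Courtois-Gallot \cite{BCG}. The Jacobian of the
barycenter map is bounded by a ratio $(\det Q_1)^{1/2}/\det Q_2$, and
each small eigenvalue of $Q_2$ is cancelled by two small eigenvalues of
$Q_1$. To find these, one attaches two vectors to each small eigenvector
of $Q_2$, subject to inequalities between angles. Kim and Kim \cite{KK}
found a gap in this step. The repair \cite{CF2} uses tables of subgroups
of compact Lie groups, a selection algorithm, and a perturbation
argument for almost orthonormal frames. Lafont and Wang \cite{LW} make
the selection with Hall's Marriage Theorem and extend the estimate to
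lower degrees.

One can also obtain \eqref{eq:ricci}, even allowing $\hyp^2$ and
$\SL_3(\R)/\SO_3(\R)$ factors, from Gromov's inequalities \cite{Gr} and
the positivity of simplicial volume \cite{LS,Bu}. That route passes
through the same determinant estimate, which is an input to \cite{LS}.

We keep from \cite{BCG,CF1} the barycenter map and the formula for its
differential, and from \cite{CF1} the two-for-one cancellation. Lemma
\ref{lemma:roots} is the dimension inequality of \cite{CF1}, with a
shorter proof. The closest precursor of our use of brackets is work of
Connell and Wang \cite{CW}, who use the curvature tensor to bound $Q_1$
on a large subspace in terms of the Hessian at a single vector. What is
new here is the argument of \S\ref{sec:comparison}, which compares all
the eigenvalues at once. It needs no angles, no selection of vectors and
no perturbation, and it applies directly to reducible spaces.

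\bigskip
\noindent
{\bf Outline of the proof of Theorem \ref{theorem:degree}. } There are
three steps. Each is proved in full, starting from textbook facts about
symmetric spaces.

\medskip
\noindent
{\bf Step 1 (The map):} Averaging Busemann functions over regular
directions gives a strictly convex substitute for the distance function
(\S\ref{sec:busemann}). Minimizing weighted averages of this function
gives a map $F$ homotopic to $f$ (\S\ref{sec:map}).

\medskip
\noindent
{\bf Step 2 (The Jacobian):} We reduce the bound on $\Jac F$ to the
inequalities $a_{2j}\leq Cb_j$ between the eigenvalues $a_k$ of $Q_1$
and $b_j$ of $Q_2$ (\S\ref{sec:jacobian}). These follow from the identity
$Q_2(v)=\sum_k a_k|[e_k,v]|^2$, in which $\{e_k\}$ is an eigenbasis of
$Q_1$, and a count of roots (\S\ref{sec:matching}).

\medskip
\noindent
{\bf Step 3 (The degree):} We integrate the Jacobian bound
(\S\ref{sec:finish}).

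\section{Busemann functions on symmetric spaces}
\label{sec:busemann}

The facts recalled in \S\ref{sec:basic} are standard; see \cite{Eb,He}.

\subsection{Roots and Hessians}
\label{sec:basic}

The universal cover $X$ of $M$ is a symmetric space of noncompact type.
If $g_0$ is the given metric, then $g=-2\Ric(g_0)$ is the metric defined
by the Killing form. It is a constant multiple of $g_0$ on each
irreducible factor, it descends to $M$, and $g\geq2\lambda g_0$.
\emph{We use the metric $g$ on $X$ and $M$ until \S\ref{sec:finish}.}
There are finitely many spaces $(X,g)$ in each dimension, so a constant
depending only on $X$ may be taken to depend only on $n$.

Let $G$ be the full isometry group of $X$. A point $x\in X$ determines a
Cartan decomposition $\fk\oplus\fp$ of the Lie algebra of $G$, with
$\fp=T_xX$. We give $\fk$ the norm defined by minus the Killing form. A
maximal abelian subspace $\fa\subset\fp$ determines an orthogonal
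decomposition $\fp=\fa\oplus\bigoplus_{\alpha>0}\fp_\alpha$, indexed by
the positive roots, and $m_\alpha=\dim\fp_\alpha$ is the multiplicity of
$\alpha$. For $w\in\fa$ the operator $(\ad w)^2$ acts on $\fp_\alpha$ as
the scalar $\alpha(w)^2$. Hence
\begin{equation}
\label{eq:bracket}
|[w,v]|^2=\sum_{\alpha>0}\alpha(w)^2|v_\alpha|^2\qquad(v\in\fp),
\end{equation}
where $v_\alpha$ is the component of $v$ in $\fp_\alpha$. Also
$|w|^2=2\sum_{\alpha>0}m_\alpha\alpha(w)^2$, so $|\alpha(w)|\leq|w|$.
Every vector of $\fp$ lies in some $\fa$. A vector $w\in\fa$ is
\emph{regular} if no root vanishes on it. In that case its centralizer
in $\fp$ is $\fa$, and $[\fk,w]=\bigoplus_{\alpha>0}\fp_\alpha$.

A unit tangent vector $u$ of $X$ has the Busemann function
$$B_u(x)=\lim_{t\to\infty}\bigl(d(x,\exp tu)-t\bigr).$$
This function is smooth, and $-\nabla B_u(x)$ is the unit vector at $x$
asymptotic to $u$. Put $w=\nabla B_u(x)$ and choose $\fa$ containing
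$w$. The Jacobi equation gives
$\nabla^2B_u(v,v)=\sum_{\alpha>0}|\alpha(w)|\,|v_\alpha|^2$ for
$v\in T_xX$. Since $|\alpha(w)|\leq1$, we obtain
\begin{equation}
\label{eq:hessian}
|[w,v]|^2\leq\nabla^2B_u(v,v)\leq|v|^2.
\end{equation}

Fix any regular unit vector, and let $\cO$ be its $G$-orbit. The set
$\cO_p=\cO\cap T_pX$ is an orbit of the compact stabilizer of $p$; let
$\nu_p$ be its invariant probability measure. The geodesic symmetry at
$p$ shows that $\cO_p$ and $\nu_p$ are invariant under $u\mapsto-u$. The
stabilizer of a point at infinity is transitive on $X$, so asymptotic
unit vectors lie in the same $G$-orbit. Therefore
$u\mapsto\nabla B_u(x)$ is a homeomorphism $\cO_p\to\cO_x$ for all
$p,x\in X$.

\subsection{A convex substitute for distance}

Define a smooth, $G$-invariant function on $X\times X$ by
$$\psi(x,p)=\int_{\cO_p}B_u(x)\,d\nu_p(u).$$

\begin{lemma}[Convexity and growth]
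\label{lemma:psi}
The Hessian of $\psi(\cdot,p)$ is positive definite everywhere, and
there is a constant $c>0$ with
$$c\,(d(x,p)-1)\leq\psi(x,p)\leq d(x,p)\qquad\text{for all }x,p\in X.$$
\end{lemma}

\begin{proof}
Suppose that the Hessian at $x$ vanishes on $v$. As $\nu_p$ has full
support, \eqref{eq:hessian} shows that $v$ commutes with all of $\cO_x$.
Fix $w\in\cO_x$, with centralizer $\fa$ in $\fp$. Then $v\in\fa$, and
$v$ also commutes with the tangent space
$[\fk,w]=\bigoplus\fp_\alpha$ of $\cO_x$ at $w$. So every root vanishes
on $v$, and $v=0$.

At $x=p$ the function $\psi(\cdot,p)$ vanishes, as does its gradient
$-\int u\,d\nu_p$. It thus has a positive minimum $c$ on the unit sphere
about $p$, and $c$ is independent of $p$ by invariance. Convexity gives
the lower bound. The upper bound holds since each $B_u$ is
$1$-Lipschitz.
\end{proof}

\section{The barycenter map}
\label{sec:map}

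Let $Y$ be the universal cover of $N$, and let $\tf:Y\to X$ be a lift of
$f$. Fix $s>h(N)$. For $y\in Y$ let $\mu_y$ be the probability measure
on $Y$ proportional to $e^{-sd(y,z)}\,dz$. Since $N$ is compact, there
is a constant $L$ such that, for all $y,z\in Y$,
\begin{equation}
\label{eq:hypotheses}
d(\tf(y),\tf(z))\leq L\,(d(y,z)+1)
\qquad\text{and}\qquad
\int_Yd(y,z)\,d\mu_y(z)\leq L.
\end{equation}
Indeed, $\tf$ is uniformly continuous, and the integral is a continuous,
$\pi_1(N)$-invariant function of $y$. Compactness will be used only
through \eqref{eq:hypotheses}. Set
$$\cB_y(x)=\int_Y\psi(x,\tf(z))\,d\mu_y(z).$$

\begin{proposition}
\label{prop:map}
The function $\cB_y$ has a unique critical point $\tF(y)$. The map
$\tF:Y\to X$ is $C^1$, and it descends to a map $F:N\to M$ which is
homotopic to $f$ by a homotopy with tracks of bounded length.
\end{proposition}

\begin{proof}
By \eqref{eq:hypotheses} we have
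$\int d(\tf(y),\tf(z))\,d\mu_y(z)\leq D:=L(L+1)$. Lemma \ref{lemma:psi}
shows that $\cB_y$ has positive definite Hessian, and that
$$\cB_y(x)\geq c\,\bigl(d(x,\tf(y))-D-1\bigr),\qquad
\cB_y(\tf(y))\leq D.$$
So $\cB_y$ has a unique critical point $\tF(y)$, its minimum, and this
point lies within $D+1+D/c$ of $\tf(y)$. It is the unique solution $x$
of
\begin{equation}
\label{eq:critical}
\int_Y\nabla_x\psi(x,\tf(z))\,e^{-sd(y,z)}\,dz=0.
\end{equation}
The gradient and Hessian of $\psi(\cdot,p)$ have norm at most $1$. The
function $d(\cdot,z)$ is $1$-Lipschitz, and it is smooth near a given
$y$ unless $z$ lies in the null set formed by $y$ and its cut locus. By
dominated convergence, the left side of \eqref{eq:critical} is $C^1$ in
$(x,y)$ and may be differentiated under the integral. The Implicit
Function Theorem now shows that $\tF$ is $C^1$.

Uniqueness makes $\tF$ equivariant for $f_*:\pi_1(N)\to\pi_1(M)$. Hence
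$\tF$ descends, together with the geodesic homotopy from $\tf$ to $\tF$.
\end{proof}

\section{Bounding the Jacobian}
\label{sec:jacobian}

\begin{theorem}[The Jacobian bound]
\label{theorem:jacobian}
At every point of $N$ we have $|\Jac F|\leq Cs^n$, where $C$ depends
only on $n$.
\end{theorem}

We deduce this from the following statement about the Lie algebra, which
is proved in \S\ref{sec:matching}. For a probability measure $\sigma$ on
$\cO_x$, define quadratic forms on $\fp=T_xX$ by
$$Q_1(v)=\int\inner{w,v}^2\,d\sigma(w),\qquad
Q_2(v)=\int|[w,v]|^2\,d\sigma(w).$$
Let $a_1\leq\dots\leq a_n\leq1$ be the eigenvalues of $Q_1$, and let
$b_1\leq\dots\leq b_n$ be those of $Q_2$. Put $a_k=1$ for $k>n$.

\begin{theorem}[Eigenvalue Comparison Theorem]
\label{theorem:comparison}
There is a constant $C'$, depending only on $n$, such that
$a_{2j}\leq C'b_j$ for every $\sigma$ and all $1\leq j\leq n$.
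\end{theorem}

\begin{proof}[Proof of Theorem \ref{theorem:jacobian}]
Fix $y\in Y$ and put $x=\tF(y)$. Consider the probability measure
$dP=d\nu_{\tf(z)}(u)\,d\mu_y(z)$ on pairs $(z,u)$. Let $\sigma$ be the
distribution of $w=\nabla B_u(x)\in\cO_x$, and let
$H=\int\nabla^2B_u(x)\,dP$ be the Hessian of $\cB_y$ at $x$. It is
positive definite, and $H\geq Q_2$ by \eqref{eq:hessian}.

Differentiate \eqref{eq:critical} along the graph of $\tF$, and divide
by $\int e^{-sd(y,z)}dz$. For $\xi\in T_yY$ and $v\in T_xX$ this gives
$$H(d\tF(\xi),v)=s\int\inner{w,v}\,\inner{\nabla_yd(y,z),\xi}\,dP.$$
By the Cauchy-Schwarz inequality the right side has absolute value at
most $s|\xi|\,Q_1(v)^{1/2}$. So, in an orthonormal eigenbasis of $Q_1$
and any orthonormal basis of $T_yY$, the $k$-th row of the matrix of
$H\circ d\tF$ has length at most $s\sqrt{a_k}$. Hadamard's inequality
and Theorem \ref{theorem:comparison} give
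$$\det H\cdot|\Jac\tF(y)|\leq s^n\prod_{j=1}^n\sqrt{a_{2j-1}a_{2j}}
\leq s^n\prod_{j=1}^na_{2j}\leq(C's)^n\det Q_2.$$
Since $\det Q_2\leq\det H$, the theorem follows.
\end{proof}

\section{Proof of the Eigenvalue Comparison Theorem}
\label{sec:matching}

\subsection{Counting roots}

The next lemma is where $\hyp^2$ and $\SL_3(\R)/\SO_3(\R)$ have to be
excluded.

\begin{lemma}[Dimension inequality]
\label{lemma:roots}
For every subspace $V\subset\fa$, the centralizer of $V$ in $\fp$ has
codimension at least $2\dim V$.
\end{lemma}

\begin{proof}
Choose $v\in V$ so that every root vanishing on $v$ vanishes on $V$.
Choose the simple roots to be nonnegative on $v$, and let $J$ be the set
of those which are positive on $v$. The simple roots form a basis of
$\fa^*$, and those outside $J$ vanish on $V$, so $\dim V\leq|J|$. A
positive root whose expansion involves an element of $J$ is positive on
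$v$. By \eqref{eq:bracket}, it is therefore enough to find $2|J|$ such
roots, counted with multiplicity.

This count can be made one irreducible factor at a time, so assume that
$X$ is irreducible, of rank $r$. Its Dynkin diagram is a tree with $r$
vertices, and the sum of the simple roots along any path in this tree is
a root \cite[VI.1.6]{Bo}.

Suppose that some simple root $\beta$ is not in $J$. Then each
$\alpha\in J$ supplies two roots: $\alpha$ itself, and the sum along the
path from $\alpha$ to $\beta$. These $2|J|$ roots are distinct.

Otherwise $|J|=r$, and all positive roots count. Their total
multiplicity is $\dim X-r$, and it is at least the number $r(r+1)/2$ of
paths. This number is at least $2r$ if $r\geq3$, and it equals $2r-1$ if
$r\leq2$. So the count can fail only if $(r,\dim X)$ is $(1,2)$ or
$(2,5)$. The only such spaces are $\hyp^2$ and $\SL_3(\R)/\SO_3(\R)$
\cite[Chapter X]{He}.
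\end{proof}

\subsection{Comparing the eigenvalues}
\label{sec:comparison}

\begin{proof}[Proof of Theorem \ref{theorem:comparison}]
Fix $1\leq j\leq n$. For $w\in\cO_x$ and any two orthonormal bases
$\{e_k\}$ and $\{v_i\}$ of $\fp$, set
$$E=\sum_{i\leq j}\Bigl(|[w,v_i]|^2+\sum_{2j\leq k\leq n}|[e_k,v_i]|^2\Bigr).$$
We claim that $E>0$. If $E=0$, then
$V=\operatorname{span}\{v_1,\dots,v_j\}$ commutes with the regular
vector $w$, so it lies in a maximal abelian subspace $\fa$. It also
commutes with $e_k$ for $2j\leq k\leq n$, so its centralizer has
codimension at most $2j-1$. (If $2j>n$, this last bound is automatic.)
This contradicts Lemma \ref{lemma:roots}. Now $w$ and the two bases
range over a compact set, and there are finitely many $j$. Hence
$E\geq\epsilon$ for some $\epsilon>0$ depending only on $X$.

Take $\{e_k\}$ and $\{v_i\}$ to be eigenbases of $Q_1$ and $Q_2$, with
eigenvalues $a_k$ and $b_i$. Then
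$\int\inner{w,e_k}\inner{w,e_l}\,d\sigma=a_k\delta_{kl}$. Expanding
$[w,v]=\sum_k\inner{w,e_k}[e_k,v]$, we find
\begin{equation}
\label{eq:identity}
Q_2(v)=\sum_{k=1}^na_k\,|[e_k,v]|^2.
\end{equation}
Integrate the inequality $\epsilon\leq E$ against $d\sigma(w)$ and
multiply by $a_{2j}$. Since $a_{2j}\leq1$ and $a_{2j}\leq a_k$ for
$k\geq2j$, the identity \eqref{eq:identity} gives
$$\epsilon\,a_{2j}\leq
\sum_{i\leq j}\Bigl(Q_2(v_i)+\sum_{2j\leq k\leq n}a_k|[e_k,v_i]|^2\Bigr)
\leq2\sum_{i\leq j}Q_2(v_i)\leq2n\,b_j.$$
So we may take $C'=2n/\epsilon$.
\end{proof}

\section{From the Jacobian to the degree}
\label{sec:finish}

\subsection{Closed manifolds}

By Proposition \ref{prop:map}, $\deg F=\deg f$. Almost every point of
$M$ is a regular value of $F$, and so has at least $|\deg f|$ preimages.
The area formula and Theorem \ref{theorem:jacobian} give
$$|\deg f|\,\Vol(M,g)\leq\int_N|\Jac F|\leq Cs^n\Vol(N).$$
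Since $g\geq2\lambda g_0$, we conclude that
\begin{equation}
\label{eq:final}
|\deg f|\,\Vol(M,g_0)\leq C_n\,\lambda^{-n/2}s^n\,\Vol(N).
\end{equation}
Letting $s$ decrease to $h(N)$ proves \eqref{eq:entropy}. If
$\Ric_N\geq-\kappa$, then $h(N)\leq\sqrt{(n-1)\kappa}$ by Bishop's
volume comparison, and \eqref{eq:ricci} follows. This proves Theorem
\ref{theorem:degree}. \qed

\subsection{Manifolds of finite volume}
\label{sec:noncompact}

We end by recovering the finite volume extension in \cite{CF1}. For a
version proved by means of simplicial volume, see L\"oh and Sauer
\cite{LoS}.

\begin{theorem}
In Theorem \ref{theorem:degree}, let $M$ and $N$ be complete and of
finite volume instead of closed. Let $f$ be proper, with coarsely
Lipschitz lift $\tf$.
\begin{enumerate}
\item If $\Ric_N\geq-\kappa$ with $\kappa>0$, then \eqref{eq:ricci}
  holds.
\item If the unit balls of $Y$ have volume bounded away from $0$, then
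  \eqref{eq:entropy} holds, with $h(N)$ defined as the infimum of those
  $t>0$ for which $\sup_y\int_Ye^{-td(y,z)}dz<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first half of \eqref{eq:hypotheses} is assumed. Since
$\int e^{-sd(y,z)}dz\geq e^{-s}\Vol B(y,1)$, the second half holds as
soon as
$$\sup_{y\in Y}\ \frac{1}{\Vol B(y,1)}\int_Yd(y,z)\,e^{-sd(y,z)}\,dz<\infty.$$
In case (2) this is true for all $s>h(N)$. In case (1) it is true for
all $s>\sqrt{(n-1)\kappa}$, because the Bishop-Gromov inequality bounds
$\Vol B(y,R)/\Vol B(y,1)$ by a constant times $e^{R\sqrt{(n-1)\kappa}}$.
For such $s$, Proposition \ref{prop:map} and Theorem
\ref{theorem:jacobian} apply unchanged. The homotopy from $f$ to $F$ has
tracks of bounded length, so it is proper. Thus $F$ is proper and
$\deg F=\deg f$. We obtain \eqref{eq:final} as before, and let $s$
decrease to its lower bound.
\end{proof}

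\end{document}
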